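\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fr}{\mathfrak}
\newcommand{\Ad}{\operatorname{Ad}}

\begin{document}
\title[Coorbit atoms over general Lie groups]{Existence of coorbit atoms over general Lie groups, with applications to solvable groups and generalized wavelet systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Coorbit theory requires an irreducible unitary representation with a matrix coefficient that is integrable against a given weight. This is stronger than square-integrability, and it has been verified for one family of groups at a time. We show that it is automatic for all Lie groups with amenable identity component, in particular for all solvable Lie groups. Every square-integrable irreducible representation of such a group, ordinary or projective, is integrable, and it has a dense space of vectors that are atoms for all weights at once. The same is true for the ordinary square-integrable representations of every Lie group with an open coadjoint orbit.

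We then characterize the representations of arbitrary Lie groups that have such atoms: Mackey's little group method has to end in a compact Lie algebra. In all other cases there is a polynomial weight without analyzing vectors. Finally, we identify the atoms as eigenvectors of compact convolution operators. For wavelets over general dilation groups, one vanishing moment of the convolution kernel suffices.
\end{abstract}

\maketitle

\noindent{\small {\bf Keywords:} square-integrable representation; integrable representation; coorbit spaces; solvable Lie groups; continuous wavelet transform; Mackey theory}

\noindent{\small {\bf AMS Subject Classification:} 22D10; 22E25; 42C40; 43A65}

\section{Introduction: Coorbit theory over general Lie groups}

The coorbit theory of Feichtinger and Gr\"ochenig \cite{FG,Gr} turns a unitary group representation into a scale of function spaces, together with frames and atomic decompositions. Its main hypothesis is the existence of a matrix coefficient that is integrable against a weight, and this weight grows with the range of spaces to be covered. For wavelets over general dilation groups, F\"uhr \cite{Fu} showed that the hypothesis follows from square-integrability. F\"uhr and Raisi Tousi \cite{FRT} gave explicit criteria for suitable wavelets, and asked for extensions to other representations. This paper determines, for all Lie groups, the representations to which coorbit theory applies without any restriction on the weight.

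\subsection{Notation and preliminaries}

Lie groups are second countable, but may have infinitely many components. We write $G^0$ for the identity component of $G$, and gothic letters for Lie algebras. A Lie algebra is {\bf compact} if it belongs to a compact group; this property passes to subalgebras and quotients. A connected Lie group is amenable iff the Levi factor of its Lie algebra is compact.

Integrals refer to left Haar measure, and $\Delta$ is the modular function. We put
\[
F_1\ast F_2(g)=\int_G F_1(x)F_2(x^{-1}g)\,dx,\qquad F^\sim(g)=\overline{F(g^{-1})},\qquad \pi(\varphi)=\int_G\varphi(g)\pi(g)\,dg .
\]
A {\bf weight} is a locally bounded function $w:G\to[1,\infty)$ with $w(xy)\le w(x)w(y)$. Every power of $\Delta$ is dominated by a weight. The symbol $\preceq$ denotes an inequality up to a constant factor.

\subsection{Continuous wavelet transforms over Lie groups}

Let $\pi$ be an irreducible unitary representation of $G$ on $\HH_\pi$. Its {\bf coefficients} are the functions $\W_\psi f(g)=\langle f,\pi(g)\psi\rangle$. One calls $\pi$ {\bf square-integrable} if some nonzero coefficient lies in ${\rm L}^2(G)$, or equivalently, if $\pi$ is contained in the left regular representation.

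By the theorem of Duflo and Moore \cite{DM}, there is then an injective positive self-adjoint operator $C$ with the following properties. For $f\ne0$ we have $\W_\psi f\in{\rm L}^2(G)$ iff $\psi\in{\rm dom}(C)$; such $\psi$ are called {\bf admissible}. The operator $\pi(g)C\pi(g)^{-1}$ is a positive multiple of $C$, and it equals $C$ if $\Delta(g)=1$. For admissible $\psi_1,\psi_2$,
\begin{equation}\label{eq:orth}
\langle \W_{\psi_1}f_1,\W_{\psi_2}f_2\rangle=\langle f_1,f_2\rangle\langle C\psi_2,C\psi_1\rangle .
\end{equation}
If $G$ is unimodular, then $C=d_\pi^{-1/2}\,{\rm id}$, where $d_\pi$ is the {\bf formal degree}. We will use the identities
\begin{align}
\W_{\psi_1}f_1\ast\W_{\psi_2}f_2&=\langle Cf_2,C\psi_1\rangle\,\W_{\psi_2}f_1 &&(\psi_1,f_2\text{ admissible}),\label{eq:conv}\\
\varphi\ast\W_\psi f\ast\varphi^\sim&=\W_{\pi(\varphi)\psi}\,\pi(\varphi)f &&(\varphi\in C_c(G)).\label{eq:smooth}
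\end{align}

Projective representations, and hence representations that are square-integrable modulo the center, become ordinary representations of a central extension by the circle $\mathbb T$ \cite{Ma}. They also arise in the course of our proofs. We therefore adopt the following {\bf convention}: $G$ contains a closed central subgroup $Z$, identified with $\mathbb T$, and $\pi$ is {\bf genuine}, i.e., $\pi(z)=z\cdot{\rm id}$ for $z\in Z$. An ordinary representation of a Lie group $G_0$ is brought into this form by taking $G=G_0\times\mathbb T$.

\subsection{The role of atoms in coorbit theory}

For a continuous weight $v$ and a compact neighborhood $U$ of the identity, the sets of {\bf analyzing vectors} and of {\bf atoms} are
\[
\mathcal A_v=\{\psi: v\,\W_\psi\psi\in{\rm L}^1(G)\},\qquad
\mathcal B_v=\Big\{\psi:\int_G\sup_{x,y\in U}|\W_\psi\psi(xgy)|\,v(g)\,dg<\infty\Big\}.
\]
Let $Y$ be a solid, translation invariant Banach function space on $G$ with control weight $v$. By \cite{FG,Gr}, a nonzero $\psi\in\mathcal A_v$ defines the coorbit space ${\rm Co}\,Y$, which does not depend on $\psi$. A nonzero $\psi\in\mathcal B_v$ generates Banach frames and atomic decompositions of ${\rm Co}\,Y$, along all sufficiently dense separated subsets of $G$. We are interested in vectors that serve all $Y$.

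\begin{definition}
A Borel function $F$ on $G$ is {\bf rapidly decreasing} if $wF$ is bounded for every weight $w$. We let
\[
\E_\pi=\{\psi\in\HH_\pi:\W_\psi\psi\text{ is rapidly decreasing}\},
\]
and call the nonzero elements of $\E_\pi$ {\bf universal atoms}.
\end{definition}

On a connected group, rapid decrease means decay faster than any exponential of the word length. Lemma \ref{lem:basic} shows that $\E_\pi$ is an invariant subspace contained in every $\mathcal B_v$. It is therefore either trivial or dense.

\subsection{Aims of this paper}

The following results on the passage from square-integrability to integrability are closest to ours.
\begin{enumerate}
\item For simply connected nilpotent groups, representations that are square-integrable modulo the center have coefficients with Schwartz decay \cite{MW}.
\item For semidirect products $\R^d\rtimes H$ and open dual orbits, integrability was proved by Kaniuth and Taylor \cite{KT} for trivial stabilizers. F\"uhr \cite{Fu} treated conull orbits with compact stabilizers, and weights that are polynomial in the translation variable. Explicit atoms are studied in \cite{FRT,CFO}, and symmetric cones in \cite{Ch}.
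\item For semisimple groups the implication is false. The integrable discrete series were determined by Trombi and Varadarajan \cite{TV} and by Hecht and Schmid \cite{HS}.
\item For general connected groups, square-integrability is characterized in terms of the dual topology by Green \cite{Gre}; see also \cite{Ro}. This concerns the group $C^*$-algebra and gives no integrable coefficients.
\end{enumerate}
We know of no earlier result that covers all exponential solvable groups, even for the constant weight. Our first theorem needs no assumption on connectedness, unimodularity or type.

\begin{theorem}\label{thm:amen}
Let $\pi$ be a square-integrable irreducible representation of a Lie group $G$. Assume that one of the following holds.
\begin{enumerate}
\item[(a)] $G^0$ is amenable, for instance solvable.
\item[(b)] For some $\ell\in\fr g^*$, the form $\ell([\cdot,\cdot])$ is nondegenerate on $\fr g/\fr z$.
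\end{enumerate}
Then $\pi$ has universal atoms. In particular, $\pi$ is integrable, and $\bigcap_v\mathcal B_v$ is dense in $\HH_\pi$.
\end{theorem}

For $G=G_0\times\mathbb T$, condition (b) says that $G_0$ has an open coadjoint orbit.

The theorem is a consequence of a criterion for arbitrary Lie groups. Mackey's little group method, applied to an abelian or Heisenberg normal subgroup, replaces $(G,\pi)$ by a pair $(G',\pi')$ of smaller dimension; see Subsection \ref{ss:red}. After finitely many steps one reaches a group $G_*$ for which $\fr g_*/\fr z$ is semisimple, possibly zero. We call this Lie algebra a {\bf residue} of $\pi$. Let
\[
\omega(g)=\omega_G(g)=\max\big(1,\|\Ad(g)\|_{\fr g/\fr z},\|\Ad(g^{-1})\|_{\fr g/\fr z}\big).
\]
The powers of $\omega$ play the role of polynomial weights.

\begin{theorem}\label{thm:main}
For a square-integrable irreducible representation $\pi$ of a Lie group $G$, the following are equivalent:
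\begin{enumerate}
\item[(a)] $\pi$ has a universal atom.
\item[(b)] $\mathcal A_{\omega^r}\neq\{0\}$ for every $r>0$.
\item[(c)] Some residue of $\pi$ is compact.
\item[(d)] Every residue of $\pi$ is compact.
\end{enumerate}
\end{theorem}

Thus the discrete series of noncompact semisimple groups are the only obstruction. The third theorem describes the atoms.

\begin{theorem}\label{thm:eigen}
Assume that $\pi$ has a universal atom. Then $\psi\in\E_\pi$ iff $\pi(\varphi)\psi=\psi$ for some rapidly decreasing $\varphi$ for which $\pi(\varphi)$ is a compact operator.
\end{theorem}

The use of little groups to analyze square-integrability goes back to \cite{KL,An,Du}. The new difficulty is to carry decay from $\pi'$ back to $\pi$. The band-limited vectors of \cite{KT,Fu} do this only for weights of polynomial growth on the normal subgroup, whereas exponential weights appear on the little groups even if one starts with the constant weight. We therefore first reduce only along subgroups on which all weights are polynomial. These are supplied by exponential distortion, in the sense of \cite{Gu,Os}. When no such subgroup is left, the identity component has either a noncompact simple factor or polynomial growth. In the second case we obtain atoms as eigenvectors, by an argument of Combes--Thomas type \cite{CT}.

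Section \ref{s:check} develops these tools, Section \ref{s:terminal} treats the two final cases, and Section \ref{s:general} contains the proofs of Theorems \ref{thm:amen} and \ref{thm:main}, followed by applications.

\section{Checking weighted integrability}\label{s:check}

Unless stated otherwise, $\pi$ is genuine, irreducible and square-integrable.

\subsection{Rapidly decreasing coefficients}

The construction in part (a) of the next lemma is similar to one in \cite{HP}, and part (c) follows a standard argument from \cite{FG}.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item[(a)] Every weight is dominated by a Borel weight $w$ with $1/w\in{\rm L}^1(G)$ and $w(g^{-1})=w(zg)=w(g)$ for $g\in G$, $z\in Z$.
\item[(b)] Rapid decrease is preserved by left and right translations, by $F\mapsto F^\sim$, and by convolution. Moreover, $\E_\pi\subset\mathcal B_v\subset\mathcal A_v$ for every $v$.
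\item[(c)] If $\psi_1,\psi_2\in\E_\pi$, then $\W_{\psi_2}\psi_1$ is rapidly decreasing. The set $\E_\pi$ is a subspace, invariant under $\pi(G)$ and $\pi(C_c(G))$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $v$ be a weight. Choose compact, symmetric, $Z$-invariant sets $K_n$, $n\ge1$, whose interiors cover $G$. Cover $UK_n$ by $m_n$ left translates of $U$, put $c_n=3^nm_n\sup_{K_n}v$, and define
\[
w(g)=\inf\{c_{n_1}\cdots c_{n_k}: k\ge1,\ g\in K_{n_1}\cdots K_{n_k}\}.
\]
This is a symmetric, $Z$-invariant Borel weight with $w\ge v$. By induction on $k$, the set $UK_{n_1}\cdots K_{n_k}$ is covered by $m_{n_1}\cdots m_{n_k}$ left translates of $U$. Hence $\int 1/w\preceq\sum_k(\sum_n3^{-n})^k<\infty$.

(b) This follows from (a), from $w(xgy)\le w(x)w(g)w(y)$, and from the estimate $\|w(F_1\ast F_2)\|_\infty\le\|wF_1\|_1\|wF_2\|_\infty$.

(c) Assume $\psi_1,\psi_2\ne0$. Both are admissible by (a). Irreducibility and the properties of $C$ provide $y\in G$ with $\langle C\pi(y)\psi_2,C\psi_1\rangle\ne0$. By \eqref{eq:conv}, $\W_{\psi_2}\psi_1$ is a multiple of $\W_{\psi_1}\psi_1\ast\W_{\psi_2}\pi(y)\psi_2$, which is rapidly decreasing. The remaining claims follow from this, (b) and \eqref{eq:smooth}.
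\end{proof}

\subsection{A compactness criterion}

\begin{lemma}\label{lem:CT}
Let $\varphi_1,\varphi_2$ be rapidly decreasing, and assume that $T:F\mapsto\varphi_1\ast F\ast\varphi_2$ is compact on ${\rm L}^2(G)$. If $F\in{\rm L}^2(G)$ is continuous and $TF=\mu F$ with $\mu\ne0$, then $F$ is rapidly decreasing.
\end{lemma}

\begin{proof}
Fix $w$ as in Lemma \ref{lem:basic}(a), and let $u=\min(w,R)$ for $R\ge1$. Since $u(xgy)\le w(x)u(g)w(y)$, Minkowski's inequality gives $\|u^kTu^{-k}\|\le c$ for $k=1,2$, with $c$ independent of $R$. Let $\chi$ be the indicator function of the complement of a compact set. The three lines theorem yields
\[
\|uT\chi u^{-1}\|\le\|T\chi\|^{1/2}\|u^2T\chi u^{-2}\|^{1/2}\le (c\,\|T\chi\|)^{1/2}.
\]
As $T$ is compact, the right-hand side is at most $|\mu|/2$ for a sufficiently large compact set. Writing $\mu F=T\chi F+T(1-\chi)F$, we obtain
\[
|\mu|\,\|uF\|_2\le\tfrac12|\mu|\,\|uF\|_2+c\,\|w(1-\chi)F\|_2 .
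\]
Letting $R\to\infty$ shows $wF\in{\rm L}^2(G)$. Finally, by the Cauchy--Schwarz inequality,
$|\mu|\,\|wF\|_\infty\le\|w\varphi_1\|_1\|wF\|_2\|w\varphi_2^\sim\|_2<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:eigen}]
Let $0\ne\psi\in\E_\pi$ and $\varphi=\|C\psi\|^{-2}\W_\psi\psi$. By \eqref{eq:orth} we have $\pi(\varphi)f=\|C\psi\|^{-2}\langle Cf,C\psi\rangle\psi$ for admissible $f$. So $\pi(\varphi)$ has rank one and fixes $\psi$.

Conversely, let $\pi(\varphi)$ be compact with $\pi(\varphi)\psi=\psi$. Choose $\psi_0\in\E_\pi$ with $\|C\psi_0\|=1$, so that $\W_{\psi_0}$ is an isometry. The compact operator $\W_{\psi_0}\pi(\varphi)\W_{\psi_0}^*$ is given by $F\mapsto\varphi\ast F\ast\W_{\psi_0}\psi_0$, and it fixes $F=\W_{\psi_0}\psi$. By Lemma \ref{lem:CT}, $F$ is rapidly decreasing. By \eqref{eq:conv}, so is $\W_\psi\psi=F\ast F^\sim$.
\end{proof}

\subsection{Passing to little groups}\label{ss:red}

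\begin{definition}
A {\bf reducing subgroup} of $G$ is a closed, connected, normal subgroup $B\supsetneq Z$ that is either abelian or of {\bf Heisenberg type}. The latter means that $B/Z$ is a vector group and that $Z$ is the center of $B$.

In both cases $B/Z$ is the product of a torus and some $\R^k$, and $|b|$ denotes the norm of the $\R^k$-component of $bZ$. A weight $w$ on $G$ is {\bf polynomial on $B$} if $w(b)\preceq(1+|b|)^n$ for some $n$. We call $B$ {\bf tame} if every weight on $G$ is polynomial on $B$.
\end{definition}

Since $\fr b$ is a nilpotent ideal, $\Ad(B)$ is unipotent. So the weights $\|\Ad(g^{\pm1})\|$ and $\omega$ are polynomial on every reducing subgroup. We now define the {\bf reduction} $(G',\pi')$ of $(G,\pi)$ along $B$.

\subsubsection*{The abelian case}
Let $X\subset\widehat B$ be the set of genuine characters. It is a countable union of affine spaces of dimension $k$, and carries the Haar measure $d\xi$ of $\widehat B$. The group $G$ acts on $X$ by $(g\xi)(b)=\xi(g^{-1}bg)$, and $g$ multiplies the measure by a constant $j(g)$. The following lemma makes regularity assumptions on this action unnecessary.

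\begin{lemma}\label{lem:open}
The spectral measure of $\pi|_B$ is concentrated on a single open orbit $\OO\subset X$.
\end{lemma}

\begin{proof}
Let $\psi\ne0$ be admissible and $F=\W_\psi\psi$. Let $\mu_1,\mu_2$ be the spectral measures of the vectors $\psi,C\psi$. Since $B$ is normal and abelian, $\Delta=1$ on $B$, and $C$ commutes with $\pi(B)$. For $a,b\in B$, \eqref{eq:orth} gives
\[
\int_GF(a^{-1}gb)\overline{F(g)}\,dg=\int_X\int_X\xi(a)\overline{\eta(b)}\,d\mu_1(\xi)\,d\mu_2(\eta).
\]
On almost every coset we have a Plancherel expansion $F(gc)=\int_XF_g(\eta)\overline{\eta(c)}\,d\eta$, $c\in B$. Hence the left-hand side also equals
\[
\int_{G/B}\int_X(g\eta)(a)\,\overline{\eta(b)}\,|F_g(\eta)|^2\,d\eta\,d(gB).
\]
So $\mu_1\otimes\mu_2$ is the image of $|F_g(\eta)|^2d\eta\,d(gB)$ under the map $(gB,\eta)\mapsto(g\eta,\eta)$. It follows that $\mu_2$ is absolutely continuous, and that $\mu_1\otimes\mu_2$ is concentrated on the $\sigma$-compact orbit relation. By Fubini's theorem, $\mu_2$ is concentrated on one orbit $\OO$. This orbit has positive measure, so it is open by Sard's theorem. Its spectral projection is nonzero and commutes with $\pi(G)$, hence it is the identity.
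\end{proof}

Fix $\lambda\in\OO$ with stabilizer $S$, and put $G'=S/\ker\lambda$. The circle $Z$ embeds in $G'$, and $G'/Z=S/B$. By the imprimitivity theorem \cite{Ma}, induction from $S$ is a bijection between the genuine irreducible representations $\pi'$ of $G'$ and the irreducible representations of $G$ with spectral measure on $\OO$. Thus $\pi$ acts on the functions $f:G\to\HH_{\pi'}$ satisfying $f(xs)=\pi'(s)^{-1}f(x)$ for $s\in S$, with
\[
\|f\|^2=\int_\OO\|f(x_\xi)\|^2d\xi,\qquad \pi(g)f(x)=j(g)^{-1/2}f(g^{-1}x).
\]
Here $\xi\mapsto x_\xi$ is a Borel section with $x_\xi\lambda=\xi$, which we choose to be smooth near $\lambda$. For $b\in B$,
\begin{equation}\label{eq:fourier}
\W_\psi f(bg)=j(g)^{-1/2}\int_\OO\overline{\xi(b)}\,\langle f(x_\xi),\psi(g^{-1}x_\xi)\rangle\,d\xi .
\end{equation}
Haar measure on $G$ is given by $d(bg)=j(g)\,db\,d(gB)$. Haar measure on $G/B$ is left $S$-invariant, so in the coordinates $sx_\eta^{-1}$ it has the form $d(sB)\,d\nu(\eta)$, with $\nu$ equivalent to $d\eta$. Apply Plancherel's theorem to \eqref{eq:fourier} and substitute $g=x_\xi sx_\eta^{-1}$. For Borel functions $m\ge0$ on $G/B$, this gives
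\begin{equation}\label{eq:plA}
\int_G|\W_\psi f|^2m=\int_\OO\int_\OO\int_{S/B}|\langle f(x_\xi),\pi'(s)\psi(x_\eta)\rangle|^2\,m(x_\xi sx_\eta^{-1})\,d(sB)\,d\nu(\eta)\,d\xi .
\end{equation}

\subsubsection*{The Heisenberg case}
Write $\fr b=V\oplus\fr z$. The bracket is a symplectic form on $V$. The group $B/Z$ acts simply transitively on the complements of $\fr z$ in $\fr b$. Hence the closed subgroup $Q=\{g:\Ad(g)V=V\}$ satisfies $G=BQ$ and $B\cap Q=Z$, and it acts symplectically on $V$.

Let $\rho$ be the Schr\"odinger representation of $B$, and let ${\rm Mp}$ be the metaplectic double cover of ${\rm Sp}(V)$, realized on $\HH_\rho$. Put
\[
G'=\{(q,\mu)\in Q\times{\rm Mp}:\mu\text{ covers }\Ad(q)|_V\}\,/\,\{(1,{\rm id}),(-1,-{\rm id})\}.
\]
Then $\fr g'=\fr q$ and $G'/Z=G/B$. By the Stone--von Neumann theorem, the formula
\[
\pi(bq)=\rho(b)\mu\otimes\pi'(q,\mu)
\]
is a bijection between the genuine irreducible representations of $G$ and of $G'$. Let $(e_i)$ be an orthonormal basis of $\HH_\rho$, and write $f=\sum e_i\otimes f_i$ and $\psi=\sum e_l\otimes\psi_l$. The functions $b\mapsto\langle e_i,\rho(b)\mu e_l\rangle$ are orthonormal for a suitable Haar measure on $B$, and this measure is invariant under conjugation by $G$. Therefore, for $m\ge0$ on $G/B$,
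\begin{equation}\label{eq:plH}
\int_G|\W_\psi f|^2m=\sum_{i,l}\int_{G'}|\W_{\psi_l}f_i|^2m .
\end{equation}

In both cases $\dim G'<\dim G$, and $\fr g'$ is a subquotient of $\fr g$. Note that \eqref{eq:plA} and \eqref{eq:plH} hold for every corresponding pair $\pi,\pi'$, square-integrable or not.

\subsection{Transferring decay}

We say that $\pi$ has {\bf property (P)} if, for every $r>0$, it has a nonzero coefficient $F$ with $\omega^rF\in{\rm L}^2(G)$.

\begin{proposition}\label{prop:down}
For every reduction, $\pi'$ is square-integrable. If $\pi$ has property {\rm (P)}, then so does $\pi'$.
\end{proposition}

\begin{proof}
Let $r\ge0$ and $0\ne\omega^r\W_\psi f\in{\rm L}^2(G)$. The function $m(gB)=\inf_{b\in B}\omega(bg)^{2r}$ is a Borel weight on $G/B$. The adjoint action on $\fr g'/\fr z$ is induced by that on $\fr g/\fr z$, so $\omega_{G'}^{2r}\preceq m$ on the subgroup $G'/Z$ of $G/B$. In the abelian case, the inner integral in \eqref{eq:plA} is finite for some $\xi,\eta$ with $f(x_\xi)\ne0\ne\psi(x_\eta)$, and $m(s)\preceq m(x_\xi sx_\eta^{-1})$. In the Heisenberg case, choose $f_i\ne0\ne\psi_l$ in \eqref{eq:plH}. Either way we obtain a nonzero coefficient $F'$ of $\pi'$ with $\omega_{G'}^rF'\in{\rm L}^2(G')$. The case $r=0$ is the first claim.
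\end{proof}

In the other direction we use a vector-valued version of the band-limited wavelets from \cite{KT,Fu}.

\begin{proposition}\label{prop:up}
Assume that $\pi'$ has a universal atom. Then there is $\psi\ne0$ such that $w\,\W_\psi\psi\in{\rm L}^1(G)\cap{\rm L}^\infty(G)$ for every Borel weight $w$ that is polynomial on $B$. In particular, $\psi\in\mathcal A_{\omega^r}$ for all $r$, and $\psi$ is a universal atom if $B$ is tame.
\end{proposition}

\begin{proof}
We may enlarge $w$ so that it is $Z$-invariant and $w(g)\ge\|\Ad(g^{\pm1})\|$. We construct $\psi$, independent of $w$, such that every coset of $B$ has a representative $g$ with
\begin{equation}\label{eq:goal}
w(g)\,|\W_\psi\psi(bg)|\preceq(1+|b|)^{-n}\,u(gB)^{-1}\qquad(b\in B).
\end{equation}
Here $n\in\mathbb N$ and the weight $u$ on $G/B$ are arbitrary, and the constant does not depend on the coset. Since $w(bg)\le w(b)w(g)$, the proposition then follows from Lemma \ref{lem:basic}(a), applied to $G/B$.

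{\bf Abelian case.} Let $v=\pi'(\varphi)v_0\ne0$ with $v_0\in\E_{\pi'}$ and $\varphi\in C_c^\infty(G')$. Then $v$ is a smooth vector, and all its derivatives lie in $\E_{\pi'}$. Let $K\subset\OO$ be a small closed ball around $\lambda$, near which the section is smooth. Choose $0\ne\phi\in C_c^\infty(\OO)$ with support in $K$, and put
\[
\psi(x_\xi s)=\phi(\xi)\,\pi'(s)^{-1}v .
\]
This is a smooth function on $G$. Its derivatives along right-invariant vector fields are finite sums of functions of the same form, with other cutoffs supported in $K$ and with $v$ or its derivatives in place of $v$. To see this, differentiate the decomposition $\exp(tY)x_\xi=x_{\xi(t)}s(t,\xi)$ at $t=0$.

Let $\Phi_g(\xi)=\langle\psi(x_\xi),\psi(g^{-1}x_\xi)\rangle$. This function is supported in $K\cap gK$. We have $\partial_ix_\xi=Y_i(\xi)x_\xi$ with smooth $\fr g$-valued functions $Y_i$. So $\partial_i$ acts on the first entry of $\Phi_g$ as the right-invariant field $Y_i(\xi)$, and on the second as $\Ad(g^{-1})Y_i(\xi)$. For $\xi\in K\cap gK$ it follows that
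\[
|\partial^\alpha\Phi_g(\xi)|\preceq w(g)^{|\alpha|}\sum_{v_1,v_2}|\langle v_1,\pi'(s)v_2\rangle|,\qquad s=x_\xi^{-1}g\,x_{g^{-1}\xi}\in S,
\]
where $v_1,v_2$ run through a finite subset of $\E_{\pi'}$ depending only on $\alpha$.

The weight $u$ restricts to a weight on $S/B=G'/Z$. Moreover $u(gB)\preceq u(sB)$, since $x_\xi$ and $x_{g^{-1}\xi}$ stay in a compact set. Lemma \ref{lem:basic}(c) therefore gives $|\partial^\alpha\Phi_g|\preceq w(g)^{|\alpha|}u(gB)^{-1}$. Integration by parts in \eqref{eq:fourier} yields
\[
w(g)\,|\W_\psi\psi(bg)|\preceq(1+|b|)^{-n}\,j(g)^{-1/2}\,w(g)^{n+1}\,u(gB)^{-1}.
\]
Now $\dot w(gB)=\inf_bw(bg)$ and $\max(1,j^{-1/2})$ are weights on $G/B$. Choose representatives with $w(g)\le2\dot w(gB)$, and replace $u$ by $u\,\dot w^{n+1}\max(1,j^{-1/2})$. This proves \eqref{eq:goal}.

{\bf Heisenberg case.} Let $\psi=e\otimes v$, where $e\ne0$ is a smooth vector of $\rho$ and $v$ is a universal atom of $\pi'$. Write $\|\cdot\|_{(n)}$ for the Sobolev norm of order $n$ associated to $\rho$. For $Y,Y'\in V$, the commutator of $d\rho(Y')$ with $\rho(\exp Y)$ is $\rho(\exp Y)$ times the scalar $d\rho([Y',Y])$. Using this $n$ times gives
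\[
(1+|b|)^n|\langle e,\rho(b)\mu e\rangle|\preceq\|e\|_{(n)}\|\mu e\|_{(n)}\preceq\|\Ad(q^{-1})\|^n
\]
for $(q,\mu)\in G'$. Since $\W_\psi\psi(bq)=\langle e,\rho(b)\mu e\rangle\,\W_vv(q,\mu)$, and $w^{n+1}u$ defines a weight on $G'$, we obtain \eqref{eq:goal} with representatives from $Q$.
\end{proof}

\subsection{Passing to the identity component}

Little groups of connected groups may be disconnected. The next lemma takes care of this; compare \cite{Ro} for related results on square-integrability.

\begin{lemma}\label{lem:comp}
The restriction $\pi|_{G^0}$ is a direct sum of $G$-conjugates of a square-integrable irreducible representation $\sigma$ of $G^0$. If $\sigma$ has a universal atom, then so does $\pi$.
\end{lemma}

\begin{proof}
The countable group $\Gamma=G/G^0$ acts by conjugation on the commutant $\mathcal M=\pi(G^0)'$, and only the scalars are fixed. Choose $\psi_0$ with $\|C\psi_0\|=1$, and define a positive $R\in\mathcal M$ by $\langle Rf,f\rangle=\int_{G^0}|\W_{\psi_0}f|^2$. Then $\sum_{\gamma\in\Gamma}\gamma(R)={\rm id}$.

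Let $P_0\ne0$ be a spectral projection of $R$ with $P_0\le cR$ for some $c$. For every nonzero projection $P\le P_0$ in $\mathcal M$, the sum $\sum_\gamma\gamma(P)$ is a scalar $m(P)\in[1,c]$. Since $m$ is additive, $P_0$ cannot be split into more than $c$ nonzero projections. So it dominates a minimal projection $P$ of $\mathcal M$. The representation $\sigma$ of $G^0$ on $P\HH_\pi$ is irreducible. It is square-integrable, because $\pi|_{G^0}$ embeds in a multiple of the regular representation. Its conjugates span $\HH_\pi$, which proves the first claim.

Let $\HH_\sigma\otimes\mathcal K$ be the $\sigma$-isotypic component, and let $\Gamma_0<\Gamma$ be its stabilizer. We show that $\Gamma_0$ is finite. It acts on $\mathcal B(\mathcal K)\subset\mathcal M$ through a projective representation $\tau$ on $\mathcal K$. This representation is irreducible, since the $\Gamma/\Gamma_0$-translates of a $\Gamma_0$-invariant projection add up to a $\Gamma$-invariant one. The projection $P$ corresponds to a unit vector $\kappa\in\mathcal K$, and
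\[
\sum_{\gamma\in\Gamma_0}|\langle\kappa',\tau(\gamma)\kappa\rangle|^2=m(P)\|\kappa'\|^2\qquad(\kappa'\in\mathcal K).
\]
So $\tau$ embeds in a twisted regular representation of the discrete group $\Gamma_0$, which generates a finite von Neumann algebra. Hence $\mathcal B(\mathcal K)=\tau(\Gamma_0)''$ is finite, i.e., $\dim\mathcal K<\infty$. Summing over an orthonormal basis gives $|\Gamma_0|=m(P)\dim\mathcal K<\infty$.

Now let $0\ne\psi\in\E_\sigma\subset P\HH_\pi$. The coefficient $\W_\psi\psi$ of $\pi$ vanishes outside the finitely many components belonging to $\Gamma_0$. For fixed $g\in G$, the operator $J=P\pi(g)P$ satisfies $J\sigma(x)=\sigma(gxg^{-1})J$, so it is a multiple of a unitary operator on $P\HH_\pi$. Automorphisms of $G^0$ preserve rapid decrease, hence $J\psi\in\E_\sigma$. By Lemma \ref{lem:basic}(c), the function $x\mapsto\W_\psi\psi(xg)=\langle\psi,\sigma(x)J\psi\rangle$ is rapidly decreasing on $G^0$. Thus $\psi\in\E_\pi$.
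\end{proof}

\section{Groups without tame subgroups}\label{s:terminal}

\subsection{The structure of these groups}

Let $M\supset Z$ be a closed, connected, nilpotent normal subgroup of $G$. We consider the following conditions:
\begin{enumerate}
\item[(R1)] $M/Z$ is simply connected.
\item[(R2)] All eigenvalues of $\Ad(g)$ on $\fr m/\fr z$ have modulus one, for all $g\in G$.
\item[(R3)] The Lie algebra $\fr g/\fr m$ is compact.
\end{enumerate}
Under (R1), every minimal nonzero $\Ad(G)$-invariant subspace $W$ of an invariant abelian subalgebra of $\fr m/\fr z$ defines a reducing subgroup, namely the preimage of $\exp W\subset M/Z$. Indeed, the $\fr z$-valued bracket on $W$ has an invariant radical, so it is either zero or nondegenerate.

\begin{lemma}\label{lem:structure}
\begin{enumerate}
\item[(a)] If $\fr g/\fr z$ is not semisimple, then $G$ has a reducing subgroup. In particular, every $\pi$ has a residue.
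\item[(b)] If $G$ has no tame reducing subgroup, then either $\fr g$ has a noncompact simple ideal, or the nilradical $M$ of $G^0$ satisfies {\rm (R1)--(R3)}.
\end{enumerate}
\end{lemma}

\begin{proof}
The nilradical $M$ has a unique maximal torus, and the quotient by this torus is simply connected. If the torus is larger than $Z$, it is a tame reducing subgroup. So we may assume (R1). If $\fr g/\fr z$ is not semisimple, it has a nonzero abelian ideal. Then $M\ne Z$, and the center of $\fr m/\fr z$ provides a reducing subgroup. This proves (a).

For (b) we work in $G/Z$, with $Z$-invariant weights. Call $Y\in\fr m/\fr z$ {\em contracted} if $\Ad(g^n)Y\to0$ for some $g\in G$. The convergence is then exponential. For $t\in\R$, the identity
\[
\exp(tY)=g^{-n}\exp\big(t\Ad(g^n)Y\big)g^n,
\]
with $n$ of the order $\log(2+|t|)$, shows that every weight grows at most polynomially along $\exp(\R Y)$.

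Suppose that (R2) fails. Then the contracted vectors span a nonzero $\Ad(G)$-invariant ideal $\fr e\subset\fr m/\fr z$. Let $W$ be the last nonzero term of the lower central series of $\fr e$. It is abelian and invariant. Either $W=\fr e$, or $W$ is spanned by brackets $[Y,Y']$ that are central in $\fr e$, with $Y$ contracted and $Y'\in\fr e$. In the latter case $\exp(t[Y,Y'])$ is the group commutator of $\exp(tY)$ and $\exp Y'$. So every weight is polynomial on $\exp W$, and $W$ provides a tame reducing subgroup. This contradiction proves (R2).

Let $\fr r$ be the radical of $\fr g$, and recall that $[\fr g,\fr r]\subset\fr m$. If a Levi factor is compact, (R3) follows. Otherwise it has a noncompact simple summand $\fr l$. This summand contains an element $Y\ne0$ that is diagonalizable over $\R$ in all finite-dimensional representations. It acts trivially on $\fr r/\fr m$, on $\fr z$, and by (R2) on $\fr m/\fr z$. Hence $[Y,\fr r]=0$. Since $\fr l$ is simple, $[\fr l,\fr r]=0$, and $\fr l$ is an ideal of $\fr g$.
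\end{proof}

\subsection{The case of polynomial growth}

Connected groups satisfying (R1)--(R3) are unimodular. We will use that a connected Lie group with compact Lie algebra is the direct product of a vector group and a compact group.

\begin{lemma}\label{lem:discrete}
Let $G$ be connected, let $M$ satisfy {\rm (R1)--(R3)}, and assume that $G$ has a genuine square-integrable irreducible representation. Then $G$ has only countably many genuine irreducible representations up to equivalence. All of them are square-integrable, and their formal degrees are bounded away from zero.
\end{lemma}

\begin{proof}
We use induction on $\dim G$. The statement is clear for compact $G$. If $G$ is noncompact and $M=Z$, we replace $M$ by the preimage of the vector factor of $G/Z$. So we may assume $M\ne Z$. Let $B$ be the reducing subgroup defined by a minimal invariant subspace $W$ of the center of $\fr m/\fr z$. By Proposition \ref{prop:down}, $G'$ has a genuine square-integrable irreducible representation.

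If $B$ is of Heisenberg type, then $G'$ is connected, and the preimage $M'\subset G'$ of $M/B$ satisfies (R1)--(R3).

Let $B$ be abelian. The action of $G$ on $W$ is irreducible and factors through $G/M\cong\R^k\times K$, with $K$ compact. By Schur's lemma and (R2), the central factor $\R^k$ has bounded image. So $G$ acts on the affine space $X$ by isometries of some euclidean metric. An open orbit of a group of isometries is closed, hence $\OO=X$. Since $X$ is simply connected, $S$ is connected. The group $M/Z$ acts on $X$ by translations. Therefore $(S\cap M)/Z$ is the kernel of a homomorphism from a simply connected nilpotent group to a vector group, and it is connected. Moreover, $\fr s/(\fr s\cap\fr m)$ embeds in $\fr g/\fr m$. It follows that $G'$ is connected and that $M'=(S\cap M)/\ker\lambda$ satisfies (R1)--(R3).

In both cases {\em every} genuine irreducible representation $\tau$ of $G$ corresponds to one of $G'$, say $\tau'$, and the induction hypothesis applies to $G'$. By \eqref{eq:plH} or \eqref{eq:plA}, $\tau$ is square-integrable and $d_\tau=c\,d_{\tau'}$, with $c>0$ independent of $\tau$. In \eqref{eq:plA}, this is seen by taking $\|\psi(x_\eta)\|$ to be the indicator function of a fixed small ball.
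\end{proof}

\begin{proposition}\label{prop:poly}
Let $G$ be connected, and let $M$ satisfy {\rm (R1)--(R3)}. Then $\pi$ has a universal atom.
\end{proposition}

\begin{proof}
Let $(\pi_i)$ be the countable family of all genuine irreducible representations. Consider the left regular representation on
\[
{\rm L}^2_Z(G)=\{F\in{\rm L}^2(G):F(zg)=\bar zF(g)\text{ for }z\in Z\}.
\]
It is genuine, so it is a direct integral, and by countability a direct sum, of copies of the $\pi_i$. By the orthogonality relations, the normalized coefficients identify ${\rm L}^2_Z(G)$ with $\bigoplus_i\HH_{\pi_i}\otimes\overline{\HH_{\pi_i}}$; see \cite[\S8, \S14]{Di}.

Choose $\varphi=\varphi^\sim\in C_c(G)\cap{\rm L}^2_Z(G)$ with $\pi(\varphi)\ne0$. Then $\sum_id_{\pi_i}\|\pi_i(\varphi)\|_{\rm HS}^2=\|\varphi\|_2^2$. Since the formal degrees are bounded below, $\sum_i\|\pi_i(\varphi)\|^2_{\rm HS}<\infty$. The operator $T:F\mapsto\varphi\ast F\ast\varphi^\sim$ vanishes on the orthogonal complement of ${\rm L}^2_Z(G)$. By \eqref{eq:smooth}, it acts on ${\rm L}^2_Z(G)$ as $\bigoplus_i\pi_i(\varphi)\otimes\overline{\pi_i(\varphi)}$. So $T$ is a Hilbert--Schmidt operator on ${\rm L}^2(G)$.

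The compact self-adjoint operator $\pi(\varphi)$ has an eigenvector $\psi$ with a real eigenvalue $\mu\ne0$. Then $T\W_\psi\psi=\mu^2\W_\psi\psi$, and Lemma \ref{lem:CT} gives $\psi\in\E_\pi$.
\end{proof}

\subsection{The case of a noncompact simple ideal}

Let $L$ be a simply connected group whose Lie algebra $\fr l$ is noncompact and simple. Fix a Cartan involution $\theta$ and an Iwasawa decomposition $\fr l=\fr k+\fr a+\fr n$. Choose $Y_0\in\fr a$ with $\alpha(Y_0)>0$ for all positive roots $\alpha$, and put $a_t=\exp(tY_0)$. The connected subgroup $K$ with Lie algebra $\fr k$ contains the center of $L$, and is compact modulo the center.

We use the following results of Harish-Chandra \cite{HC}. The group $L$ is of type I. In an irreducible unitary representation, the $K$-isotypic components are finite-dimensional and consist of smooth vectors, and the center of the enveloping algebra acts on them by scalars.

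The next lemma is a weak form of the classical asymptotics of coefficients \cite{CM}. We include the argument because $L$ may have infinite center.

\begin{lemma}\label{lem:ode}
Let $\tau$ be an irreducible unitary representation of $L$. There are a finite-dimensional space $E$ of $K$-finite vectors and $c>0$ such that the compression $\Psi(t)$ of $\tau(a_t)$ to $E$ satisfies $e^{-ct}\preceq\|\Psi(t)\|$ for $t\ge1$.
\end{lemma}

\begin{proof}
Let $E_0\ne0$ be an isotypic component, and $E_{i+1}=E_i+\fr lE_i$. These spaces are finite-dimensional and $K$-invariant. The graded space $\mathcal G=\bigoplus_iE_i/E_{i-1}$ is a finitely generated module over the symmetric algebra of $\fr l_{\mathbb C}$. It is annihilated by $\fr k$ and by the invariants without constant term. Under the identification by the Killing form, the support of $\mathcal G/\fr n\mathcal G$ therefore consists of nilpotent elements of $(\fr k+\fr n)_{\mathbb C}^\perp=\fr a_{\mathbb C}$. So the support is $\{0\}$, and $\mathcal G/\fr n\mathcal G$ is finite-dimensional. For large $i$, the space $E=E_i$ thus satisfies $Y_0E\subset E+\fr nE$.

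For a root vector $Y\in\fr n$ with root $\alpha$, let $Y'=Y+\theta Y\in\fr k$ and $\varepsilon=e^{-t\alpha(Y_0)}$. Then $(1-\varepsilon^2)Y=Y'-\varepsilon\Ad(a_t^{-1})Y'$, and hence
\[
(1-\varepsilon^2)\,\tau(a_t)d\tau(Y)=\tau(a_t)d\tau(Y')-\varepsilon\,d\tau(Y')\tau(a_t).
\]
Together with $Y_0E\subset E+\fr nE$, this shows that $\Psi$ solves a homogeneous linear differential equation of first order. Its coefficients are bounded on $[t_0,\infty)$ for each $t_0>0$. Since $\Psi(t_0)\ne0$ for small $t_0$, Gronwall's inequality gives the claim.
\end{proof}

\begin{proposition}\label{prop:simple}
If $\fr g$ has a noncompact simple ideal $\fr l$, then $\pi$ does not have property {\rm (P)}.
\end{proposition}

\begin{proof}
Let $\iota:L\to G^0$ be the associated homomorphism. Since $\fr g$ is the direct sum of $\fr l$ and its centralizer, an irreducible representation of $G^0$ restricts to a factor representation of $L$, hence to a multiple of an irreducible one. The elements of $G$ that preserve $\fr l$ and act on it by inner automorphisms form a subgroup of finite index. By Lemma \ref{lem:comp}, $\pi\circ\iota$ is thus a direct sum of copies of finitely many inequivalent irreducible representations $\tau_1,\dots,\tau_n$. Choose spaces $E^{(i)}\subset\HH_{\tau_i}$ and a common $c$ as in Lemma \ref{lem:ode}, and choose $r$ with $e^{(c+1)t}\preceq\omega(\iota(a_t))^r$ for $t\ge1$.

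Suppose that $F\ne0$ is a coefficient of $\pi$ with $\omega^rF\in{\rm L}^2(G)$. After right convolution with a function in $C_c(G)$ and a translation, we may assume that $|F|\preceq\omega^{-r}$ and $F(1)\ne0$. Let $\tau=\bigoplus_i\tau_i$ and $\mathcal N=\tau(L)''=\bigoplus_i\mathcal B(\HH_{\tau_i})$, and define
\[
\mathcal J=\{R\in\mathcal N\text{ of trace class}:\ |{\rm trace}(\tau(l)R)|\preceq\omega(\iota(l))^{-r}\text{ on }L\}.
\]
The function $\overline F\circ\iota$ corresponds to some nonzero $R\in\mathcal J$. The space $\mathcal J$ is stable under left and right multiplication by $\tau(\mu)$, for all compactly supported measures $\mu$ on $L$.

Let $P$ be the projection onto a finite sum of $K$-isotypic components of $\tau$, so large that $PRP\ne0$ and that its range contains all $E^{(i)}$. It has finite rank. It is also of the form $\tau(\mu)$: a finite combination of central elements isolates each central character, and then one integrates over $K$ modulo the center. Since $\tau(C_c(L))$ is weakly dense in $\mathcal N$, we have $P\tau(C_c(L))P=P\mathcal NP$. Therefore $\mathcal J\cap P\mathcal NP$ is a nonzero two-sided ideal of $\bigoplus_i\mathcal B(P\HH_{\tau_i})$, and it contains one of the summands. For this $i$, the compression of $\tau_i(a_t)$ to $E^{(i)}$ has norm $\preceq e^{-(c+1)t}$. This contradicts Lemma \ref{lem:ode}.
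\end{proof}

\section{General Lie groups}\label{s:general}

\subsection{The existence criterion}

\begin{proposition}\label{prop:equiv}
The representation $\pi$ has a universal atom iff it has property {\rm (P)}. For every reduction, tame or not, $\pi$ has a universal atom iff $\pi'$ has one.
\end{proposition}

\begin{proof}
A universal atom yields (P) by Lemma \ref{lem:basic}(a). We prove the converse by induction on $\dim G$. Suppose first that $G$ has a tame reducing subgroup. Then $\pi'$ has (P) by Proposition \ref{prop:down}, so it has a universal atom, and Proposition \ref{prop:up} provides one for $\pi$. If there is no such subgroup, then Lemma \ref{lem:structure}(b) and Proposition \ref{prop:simple} show that the nilradical of $G^0$ satisfies (R1)--(R3). By Proposition \ref{prop:poly}, the representation $\sigma$ from Lemma \ref{lem:comp} has a universal atom, and hence so does $\pi$.

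Now consider any reduction. If $\pi$ has (P), then so does $\pi'$. If $\pi'$ has a universal atom, then $\pi$ has (P) by Proposition \ref{prop:up}. Thus the second claim follows from the first.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Clearly (a) implies (b). Since coefficients are bounded, (b) implies (P), and hence (a). Let $(G_*,\pi_*)$ result from any chain of reductions, with $\fr g_*/\fr z$ semisimple. By Proposition \ref{prop:equiv}, $\pi$ has a universal atom iff $\pi_*$ has one. If the residue is compact, then $G_*^0$ is compact by Weyl's theorem, and Lemma \ref{lem:comp} provides a universal atom for $\pi_*$. Otherwise $\fr g_*\cong\fr z\oplus\fr g_*/\fr z$ has a noncompact simple ideal, and there is none by Proposition \ref{prop:simple}. So (a) is equivalent to both (c) and (d).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:amen}]
(a) A residue is a semisimple subquotient of $\fr g$. By Levi's theorem it embeds in $\fr g$, and hence in the compact quotient of $\fr g$ by its radical. So it is compact.

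(b) Let $\zeta\in\fr z^*$ be the differential of the identity character of $Z$. Nondegeneracy is an open condition, invariant under scaling of $\ell$. So the nondegenerate $\ell$ with $\ell|_{\fr z}=\zeta$ form a nonempty Zariski open subset of an affine space. We show that condition (b) passes from $G$ to $G'$.

Let $B$ be abelian. Its maximal torus is central in $G^0$, so it equals $Z$ by nondegeneracy. Thus $X$ is the affine space of extensions of $\zeta$ to $\fr b$. Since $\OO$ is open, some nondegenerate $\ell$ restricts to a point of $\OO$, and after conjugation it restricts to $\lambda$. Then $\fr b/\fr z$ is isotropic with orthogonal space $\fr s/\fr z$, so the induced form on $\fr s/\fr b=\fr g'/\fr z$ is nondegenerate. If $B$ is of Heisenberg type, we conjugate $\ell$ by an element of $B$ to achieve $\ell|_V=0$. Then $\fr g/\fr z=V\oplus\fr q/\fr z$ is an orthogonal sum, and the form is nondegenerate on $\fr q/\fr z$.

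Hence a residue carries a nondegenerate form $\ell([\cdot,\cdot])$. The element representing $\ell$ under the Killing form lies in the radical of this form. So $\ell$ vanishes on the residue, and the residue is zero.
\end{proof}

\subsection{Open points in the dual}

The next result extends the construction of minimal projections in \cite{KT} to all amenable Lie groups. For connected groups, the relation between (a) and (b) is contained in \cite{Gre}.

\begin{corollary}
For an irreducible unitary representation $\pi$ of an amenable Lie group $G$, the following are equivalent:
\begin{enumerate}
\item[(a)] $\{\pi\}$ is open in the unitary dual of $G$.
\item[(b)] $\pi$ is square-integrable.
\item[(c)] $\pi$ is integrable.
\item[(d)] There is a self-adjoint idempotent $p\in{\rm L}^1(G)$ such that $\pi(p)$ has rank one, and $\tau(p)=0$ for all irreducible $\tau\not\simeq\pi$.
\end{enumerate}
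In this case $p$ can be chosen to be rapidly decreasing.
\end{corollary}

\begin{proof}
The implications (d) $\Rightarrow$ (a) and (c) $\Rightarrow$ (b) are clear. Under (a), the separable algebra $C^*(G)$ has an ideal with spectrum $\{\pi\}$, which is then isomorphic to the compact operators on $\HH_\pi$ \cite[\S4.7]{Di}. By amenability the regular representation is faithful on this ideal, so it contains $\pi$. This is (b).

Assume (b). Theorem \ref{thm:amen} gives (c), and a vector $\psi\in\E_\pi$ with $\|C\psi\|=1$. The function $p=\Delta^{-1/2}\W_\psi\psi$ is rapidly decreasing and self-adjoint. By \eqref{eq:conv}, $p\ast p=p$ and $p\ast\varphi\ast p\in\mathbb Cp$ for $\varphi\in C_c(G)$. So $p$ is a minimal projection in $C^*(G)$. It is therefore nonzero in exactly one irreducible representation, where it has rank one. This representation is $\pi$, because $\langle\pi(p)\psi,\psi\rangle=\int\Delta^{-1/2}|\W_\psi\psi|^2>0$.
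\end{proof}

\subsection{Generalized wavelet systems}

\begin{remark}\label{rem:examples}
Let $H$ be a Lie group acting linearly on $\R^d$. By Lemma \ref{lem:open}, every square-integrable irreducible representation $\pi$ of $\R^d\rtimes H$ belongs to an open dual orbit $H^T\xi$ and a representation $\pi'$ of the stabilizer $H_\xi$. By Proposition \ref{prop:equiv}, $\pi$ has universal atoms iff $\pi'$ has.
\begin{itemize}
\item {\bf Case 1:} $H_\xi^0$ is amenable. Then universal atoms exist. This covers all irreducibly admissible dilation groups. It also covers the square-integrable irreducible subrepresentations of mock metaplectic representations \cite{DD} with such stabilizers, a setting proposed in \cite{FRT}. The same reduction applies to the representations of subgroups of affine Weyl--Heisenberg groups from \cite{FR}, which belong to open orbits with compact stabilizers.
\item {\bf Case 2:} The full affine group $\R^d\rtimes{\rm GL}(d,\R)$ has an open coadjoint orbit. So its square-integrable irreducible representation has universal atoms, although $H_\xi^0$ is not amenable for $d\ge3$.
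\item {\bf Case 3:} Let $H={\rm GL}(3,\R)$ act on symmetric $3\times3$ matrices. A definite form has stabilizer ${\rm O}(3)$, and universal atoms exist. An indefinite nondegenerate form has stabilizer ${\rm O}(2,1)$. Its discrete series induce square-integrable representations with $\mathcal A_{\omega^r}=\{0\}$ for large $r$. So both alternatives can occur for the same group.
\end{itemize}
\end{remark}

For dilation groups, the compactness in Theorem \ref{thm:eigen} follows from a vanishing moment condition. In contrast to \cite{FRT}, the condition is imposed on a kernel rather than on the wavelet. Its order is one for all weights, and temperate embeddedness of the dual orbit is not needed. The resulting wavelets need not have compact support.

\begin{corollary}
Let $H<{\rm GL}(d,\R)$ be a closed subgroup with a conull open dual orbit $\OO$ and compact stabilizers. Let $\pi$ be the quasi-regular representation of $\R^d\rtimes H$ on ${\rm L}^2(\R^d)$. Assume that $\varphi\in C_c(\R^d\rtimes H)$ satisfies
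\[
\widehat\varphi(\xi,h):=\int_{\R^d}\varphi(x,h)e^{-2\pi i\langle x,\xi\rangle}dx=0\qquad(\xi\notin\OO,\ h\in H).
\]
Then $\pi(\varphi)$ is compact, and every eigenvector of $\pi(\varphi)\pi(\varphi)^*$ with nonzero eigenvalue is a universal atom.
\end{corollary}

\begin{proof}
We have $\widehat{\pi(\varphi)f}(\xi)=\int_H\widehat\varphi(\xi,h)|\det h|^{-1/2}\widehat f(h^T\xi)\,dh$. The norm of such an operator is at most $\int_H\sup_\xi|\widehat\varphi(\xi,h)|\,|\det h|^{-1}dh$. By assumption, $\widehat\varphi$ is a uniform limit of functions $\vartheta(\xi)\widehat\varphi(\xi,h)$ with $\vartheta\in C_c(\OO)$, all supported in one compact set in the variable $h$. Since $h\mapsto h^T\xi$ is a submersion for $\xi\in\OO$, the corresponding operators have bounded, compactly supported integral kernels. So $\pi(\varphi)$ is compact. Now apply Theorem \ref{thm:eigen} and Case 1 of Remark \ref{rem:examples}.
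\end{proof}

\begin{remark}
If $G$ is unimodular, then $\pi(\varphi)$ is a Hilbert--Schmidt operator for every rapidly decreasing $\varphi$, by \eqref{eq:orth}. So if $\pi$ has compact residue, all eigenvectors of such operators with nonzero eigenvalue are universal atoms. For the heat kernel of the Heisenberg group, these are the Hermite functions.
\end{remark}

\section*{Concluding remarks}

Theorem \ref{thm:amen}(a) extends to almost connected amenable groups. By the Gleason--Yamabe theorem, each of their irreducible representations factors through a Lie quotient with compact kernel. It does not extend to all amenable locally compact groups, as an example of a well-known kind shows. Let the compact group $\prod_n\mathbb F_{2^n}^\times$ act on the discrete group $\bigoplus_n\mathbb F_{2^n}$. The free dual orbit $\OO=\prod_n\mathbb F_{2^n}^\times$ has positive measure, so it carries a square-integrable irreducible representation of the semidirect product. A nonzero integrable coefficient would give a nonzero continuous function supported in $\OO$, which is impossible because $\OO$ is nowhere dense.

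Two questions are not settled here. For a noncompact residue, Theorem \ref{thm:main} shows that coorbit theory is limited to a restricted range of weights, but it does not determine this range. An answer would extend the criterion of \cite{TV,HS} to all Lie groups. For a compact residue, it would be useful to have criteria of the type given in \cite{FRT}, which impose finitely many smoothness and moment conditions on the vector itself. Algebraic groups and polynomial weights seem to be the natural setting for them.

\end{document}
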